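# Isolating the Gluon Content of the Photon with Prompt Photons in γγ Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the inclusive prompt photon cross section in $\gamma\gamma$ collisions in next-to-leading order QCD, differential in the momentum entering two small cones around the beams. We use it to construct event weights for which the cross section is proportional to the gluon distribution of the photon, $g^\gamma$. At this order every gluon-independent contribution cancels, for arbitrary quark distributions and fragmentation functions. For isolated photons $g^\gamma(x)$ is obtained point by point, without a parametrization or a flavour ansatz, and this determination extends to finite cones and to every order in $\alpha_s$.

## I. Introduction

Much of our knowledge of the parton distribution functions (pdfs) of the photon comes from its structure function, which in leading order (LO) is

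$$F_2^\gamma(x,Q^2)=x\sum_i e_i^2\,[q_i(x,Q^2)+\bar q_i(x,Q^2)].\tag{1.1}$$

The gluon enters only through evolution and higher-order corrections. A recent fit to $F_2^\gamma$ [1] leaves the LO gluon largely unconstrained, and fixes it in next-to-leading order (NLO) within a five-parameter ansatz. Jet data probe the gluon directly and have now been fitted in NLO [2], again with a chosen functional form and fixed flavour ratios.

The reaction $\gamma\gamma\to\gamma X$ offers another route, through the subprocess $gq\to\gamma q$. After the LO study of Drees and Godbole [3], Gordon and Storrow [4] calculated the inclusive cross section in NLO and found it measurable and sensitive to $g^\gamma$. Fontannaz, Guillet and Heinrich [5] added isolation and an observed jet, and OPAL measured the isolated cross section [6]. To our knowledge these remain the most complete results. In each of them the gluon supplies only part of the rate. The remainder depends on the individual quark flavours and, in general, on the photon fragmentation functions (FFs).

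In this letter we remove that remainder. We obtain three results:

1. An NLO formula for the cross section of ref. [4] with two further variables measured, eq. (2.11).
2. Weighted cross sections with no gluon-independent term in NLO: eq. (3.4) without isolation and eq. (3.7) with it. Neither requires a jet.
3. An inversion that gives the $\overline{\rm MS}$ gluon from measurable quantities at any order, for cones of finite size.

We build on several earlier ideas. Chiappetta *et al.* [7] proposed the forward-backward asymmetry of the Born subprocesses as a probe of the gluon in $pp\to\gamma+{\rm jet}$. In our inclusive setting an asymmetry alone leaves quark-quark backgrounds, and removing them is a main step below. Papaefstathiou and Webber [8] obtained the leading-logarithmic form of eq. (2.11) for the visible mass at hadron colliders, and suggested an NLO extension. Our functions $B_a$ are close relatives of the beam functions with a rapidity cut of ref. [9]. Trading pdfs for observables order by order is familiar from deep inelastic scattering [10].

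We assume leading-power collinear factorization, massless quarks and pdfs that are smooth for $0<x<1$. We work to lowest order in the electromagnetic coupling $\alpha$.

## II. Basic Mechanisms

Four things stand between the inclusive spectrum and $g^\gamma$:

1. The momentum fractions of the partons are integrated over.
2. The once-resolved process $\gamma q\to\gamma q$ has the same angular distribution as the signal.
3. Quark-quark collisions produce photons both by fragmentation (F) and without it (NF).
4. NLO corrections change the angular distributions and open new channels.

We deal with the first two by a choice of variables. Let $k^\pm=k^0\pm k^3$, and let the incoming photons have $P_1^+=P_2^-=W$. Cone 1 is the region $k_T<t_1k^+$ and cone 2 is $k_T<t_2k^-$, so the cones have half-angles $2\arctan t_i$. Define

$$x_1=1-\sum_{\rm cone\,1}\frac{k^+}{W},\qquad x_2=1-\sum_{\rm cone\,2}\frac{k^-}{W},\qquad M^2=x_1x_2W^2,\tag{2.1}$$

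where the sums include the photon remnants. These variables are infrared safe. For a prompt photon of momentum $p$ we write

$$\frac{p^+}{x_1W}=zv,\qquad \frac{p^-}{x_2W}=z(1-v),\qquad c=2v-1,\qquad \rho=v(1-v).\tag{2.2}$$

In the rest frame of $x_1P_1+x_2P_2$, the photon has energy $zM/2$ and $c$ is the cosine of its polar angle.

We accept events with

$$|c|<c_0<1,\qquad z_0<z<z_1,\qquad\text{where}\quad 0<z_0<1<z_1<\frac{2}{1+c_0}.\tag{2.3}$$

All weights vanish outside this region, and the cones are chosen not to overlap it. The upper cut removes Born events whose recoil parton lies in a cone, since these have $zv=1$ or $z(1-v)=1$.

Charge conjugation gives $q_i=\bar q_i$, and $D_{q_i}=D_{\bar q_i}\equiv D_i$ for the FFs. No other relation between flavours is assumed. With $Q_i=q_i+\bar q_i$ we set

$$\Sigma_n(x)=\sum_i e_i^n\,Q_i(x),\qquad L_n(x_1,x_2)=\sum_i e_i^n\,Q_i(x_1)Q_i(x_2).\tag{2.4}$$

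The pdfs and FFs count as $O(\alpha/\alpha_s)$, so LO means $O(\alpha^3/\alpha_s)$ and NLO means $O(\alpha^3)$.

### A. Contributing Subprocesses: LO

In LO, $x_1$ and $x_2$ are the parton momentum fractions, so direct photons do not contribute for $x_1,x_2<1$. The remaining subprocesses are listed in Table 1 in terms of

$$C(v)=v+\frac1v,\qquad A(v)=\frac1\rho-2,\qquad T(v)=\frac{1+v^2}{(1-v)^2},\qquad H=T+\frac49\,C.$$

| Partons 1, 2 | Final state | $(M^2/\pi)\,d\hat\sigma/dz\,dv$ |
|---|---|---|
| $g\,q_i$ | NF | $\frac13\alpha\alpha_se_i^2\,C(v)\,\delta(1-z)$ |
| $q_i\bar q_i$ | NF | $\frac89\alpha\alpha_se_i^2\,A(v)\,\delta(1-z)$ |
| $g\,q_i$ | F | $\alpha_s^2\,[H(v)D_g(z)+H(1-v)D_i(z)]$ |
| $q_iq_j,\ q_i\bar q_j\ (i\ne j)$ | F | $\frac49\alpha_s^2\,[T(v)D_i(z)+T(1-v)D_j(z)]$ |
| $gg,\ q_iq_i,\ q_i\bar q_i$ | F | even in $c$ |

*Table 1. The twice-resolved Born cross sections. Exchanging the two partons sends $v\to1-v$.*

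If fragmentation is absent there are three angular shapes. They are linearly independent, since

$$\rho\,C(v)=\tfrac18(5-3c-c^2-c^3),\qquad \rho\,A(v)=\tfrac12(1+c^2),$$

and $C(1-v)$ follows from $c\to-c$. Let $\omega_1,\omega_2,\omega_3$ be smooth weights dual to $C(v)$, $C(1-v)$, $\frac43A(v)$ under $\int dv$ over the acceptance. We may take

$$\omega_1=\rho\left[\frac{2}{3c_0}-\frac{20\,c}{c_0^3(5+c_0^2)}-\frac{5(3+c_0^2)(3c^2-c_0^2)}{6c_0^5}\right].\tag{2.5}$$

Indeed, the integrals of the bracket against $1$, $c^2$ and $3c+c^3$ are $\frac23$, $-\frac23$ and $-4$. Hence $\omega_1$ gives 1 on $C(v)$ and 0 on the other two shapes.

With fragmentation we use weights odd in $c$. Only two odd shapes occur:

$$C(v)-C(1-v)=-\frac{c(1-\rho)}{\rho},\qquad T(v)-T(1-v)=\frac{2c(1-\rho)}{\rho^2}.$$

The accepted range of $\rho$ has length $\Delta=c_0^2/4$ and midpoint $\bar\rho=\frac14-\frac\Delta2$, and $d\rho=-c\,dv$. Therefore the weight

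$$\omega_T=-\,{\rm sign}(c)\,\frac{12\,\rho^2(\rho-\bar\rho)}{\Delta^3(1-\rho)}\tag{2.6}$$

satisfies $\int dv\,\omega_TC=1$ and $\int dv\,\omega_TT=0$.

### B. Contributing Subprocesses: NLO

Let $f_a$ be the $\overline{\rm MS}$ pdfs at a scale $\mu$ independent of $z$ and $v$. We include the direct photon through $f_\gamma(\xi)=\delta(1-\xi)$. Let $d\hat\sigma_{ab}(\xi_1,\xi_2)$ be the $\overline{\rm MS}$ cross section through NLO for $ab\to\gamma X$ at momentum fractions $\xi_1,\xi_2$, with its fragmentation terms included. These cross sections are known [4,11,12].

We expand in $\delta=\max(t_1,t_2)\,W/M$, dropping terms of order $\alpha_s\delta$ relative to the LO rate.

Take a smooth test function $\varphi(x_1,x_2,p)$. We compare the cross section weighted by $\varphi$, denoted $\sigma[\varphi]$, with

$$\sigma_0[\varphi]=\sum_{ab}\int d\xi_1d\xi_2\,f_a(\xi_1)f_b(\xi_2)\int d\hat\sigma_{ab}(\xi_1,\xi_2)\,\varphi(\xi_1,\xi_2,p).$$

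If no parton from the hard process enters a cone, then $x_i=\xi_i$. The Born terms, virtual corrections, final-state counterterms and real emission outside the cones therefore cancel in $\sigma-\sigma_0$. For small $\delta$ at most one parton can enter a cone, because another must balance the photon's transverse momentum.

Suppose parton $a$ emits into cone 1 with $k^+=(1-y)\xi_1W$ and continues as $a'$. Then $x_1=y\xi_1$ exactly. Up to relative corrections $O(\delta)$, the azimuthally averaged cross section in $4-2\epsilon$ dimensions is [13]

$$\frac{(4\pi\mu^2)^\epsilon}{\Gamma(1-\epsilon)}\,\frac{dk_T^2}{(k_T^2)^{1+\epsilon}}\,dy\,\big[P_{a'a}(y)-\epsilon P'_{a'a}(y)\big]\,d\hat\sigma^{\rm LO}_{a'b}(y\xi_1,\xi_2),\tag{2.7}$$

where terms of $O(\epsilon^2)$ are omitted. In units of $\alpha_s/2\pi$,

$$\begin{aligned}
P_{qq}&=C_F\frac{1+y^2}{1-y}, & P'_{qq}&=C_F(1-y),\\
P_{gq}&=C_F\frac{1+(1-y)^2}{y}, & P'_{gq}&=C_F\,y,\\
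P_{qg}&=\tfrac12\,[y^2+(1-y)^2], & P'_{qg}&=y(1-y),\\
P_{gg}&=2C_A\frac{(1-y+y^2)^2}{y(1-y)}, & P'_{gg}&=0.
\end{aligned}$$

The kernels for $\gamma\to q_i$ are those for $g\to q_i$ with $\alpha_s$ replaced by $6e_i^2\alpha$.

We integrate (2.7) over $k_T<t_1(1-y)\xi_1W$. The pole $-P_{a'a}/\epsilon$ is cancelled by the initial-state counterterm. Like the real emission, this counterterm carries $\varphi(y\xi_1,\xi_2,p)$ in $\sigma$ and $\varphi(\xi_1,\xi_2,p)$ in $\sigma_0$. We are left with

$$\begin{aligned}
\sigma-\sigma_0=\sum_{aa'b}&\int d\xi_1d\xi_2\,dy\;f_a(\xi_1)f_b(\xi_2)\,K_{a'a}(y,t_1\xi_1W)\\
&\times\int d\hat\sigma^{\rm LO}_{a'b}(y\xi_1,\xi_2)\,\big[\varphi(y\xi_1,\xi_2,p)-\varphi(\xi_1,\xi_2,p)\big]+(1\leftrightarrow2),
\end{aligned}\tag{2.8}$$

where

$$K_{a'a}(y,\kappa)=P_{a'a}(y)\ln\frac{\kappa^2(1-y)^2}{\mu^2}+P'_{a'a}(y).\tag{2.9}$$

The bracket in (2.8) vanishes at $y=1$, so there is no soft divergence. For the same reason, we may read $1/(1-y)$ and $\ln(1-y)/(1-y)$ as plus distributions. We may also add the $\delta(1-y)$ term that makes the coefficient of $\ln(\kappa^2/\mu^2)$ the full Altarelli-Parisi kernel.

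The two terms in the bracket can now be separated. We put $x_1=y\xi_1$ in the first and $x_1=\xi_1$ in the second. With $\kappa_i=t_ix_iW$, define

$$\begin{aligned}
B_{a'}(x,\kappa)&=f_{a'}(x)+\sum_a\int_x^1\frac{dy}{y}\,K_{a'a}(y,\kappa/y)\,f_a(x/y),\\
S_{ab}\,dz\,dv&=d\hat\sigma_{ab}(x_1,x_2)-\sum_{a'}\int_0^1dy\,K_{a'a}(y,\kappa_1)\,d\hat\sigma^{\rm LO}_{a'b}(yx_1,x_2)\\
&\qquad-\sum_{b'}\int_0^1dy\,K_{b'b}(y,\kappa_2)\,d\hat\sigma^{\rm LO}_{ab'}(x_1,yx_2).
\end{aligned}\tag{2.10}$$

In every term $z$ and $v$ are given by (2.2). Since $\varphi$ is arbitrary, through NLO

$$\boxed{\frac{d\sigma}{dx_1dx_2\,dz\,dv}=\sum_{ab}B_a(x_1,\kappa_1)\,B_b(x_2,\kappa_2)\,S_{ab}(z,v).}\tag{2.11}$$

The convolution over parton momenta has become a product. The derivation is unchanged under the smooth-cone isolation of Frixione [14], which OPAL used. In that case $d\hat\sigma$ is the isolated cross section and has no fragmentation part.

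There are three checks on this formula.

1. If $\varphi$ does not depend on $x_1,x_2$, then (2.8) vanishes and we recover the inclusive NLO cross section of ref. [4].
2. The functions $B_a$ and $S_{ab}$ are separately independent of $\mu$ to this order, and their $\ln\kappa$ terms agree with ref. [8].
3. For a quark of mass $m$, the splitting $\gamma\to q\bar q$ has the distribution $(3e_i^2\alpha/2\pi)\,\{k_T^2[y^2+(1-y)^2]+m^2\}/(k_T^2+m^2)^2$. Its integral over $k_T^2$ up to $k_{\max}^2\gg m^2$ is $P_{q\gamma}\ln(k_{\max}^2/m^2)+P'_{q\gamma}$. Eq. (2.10) gives the same result from $f_q=P_{q\gamma}\ln(\mu^2/m^2)$.

The $B_a$ are thus pdfs in a scheme defined by the cones. Since the same events can be analysed with any cones, we choose $t_i=\kappa/(x_iW)$ at each point, so that $\kappa_1=\kappa_2=\kappa$. We write $G=B_g$, and form $Q_i$, $\Sigma_n$ and $L_n$ from the $B_a$. As $B_\gamma=\delta(1-x)$, only quarks and gluons appear in (2.11) for $x_1,x_2<1$, which we assume unless stated otherwise.

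## III. Results

### A. Photons without isolation

For $\kappa_1=\kappa_2$, reflection gives $S_{ab}(z,v)=S_{ba}(z,1-v)$. If $\omega(z,v)$ is odd in $c$, then $\int\omega S_{ab}$ is antisymmetric in $a,b$. This removes the $gg$ and $q_iq_i$ channels. Since $B_{q_i}=B_{\bar q_i}$, it also cancels $q_i\bar q_i$ against $\bar q_iq_i$. The only background left is the scattering of unequal flavours.

For $i\ne j$ we average $S$ over quarks and antiquarks. This cancels the interference proportional to $e_ie_j$ and leaves

$$\begin{aligned}
\frac{M^2}{\pi\alpha_s^2}\,S_{ij}={}&\alpha\,[e_i^2h(z,v)+e_j^2h(z,1-v)]\\
&+(D_i\otimes k)(z,v)+(D_j\otimes k)(z,1-v)+\alpha_s\,(D_g\otimes k_g)(z,v).
\end{aligned}\tag{3.1}$$

Here $\otimes$ is the convolution in $z$, the function $k_g$ is even in $c$, and

$$k=\tfrac49\,[T(v)\,\delta(1-z)+\alpha_sk^{(1)}(z,v)].$$

The functions $h$, $k^{(1)}$ and $k_g$ are flavour independent and are fixed by (2.10).

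The function $h$ comes from $q_iq_j\to q_iq_j\gamma$. This channel has no virtual term, no soft gluon, and no singularity when the two final quarks are collinear. So $h$ is an ordinary integrable function, at worst logarithmic at $z=1$. Let $u(z)=\int dv\,\omega_Th$.

We choose a smooth function $\chi(z)$, vanishing for $z\le z_0$, with

$$\chi(1)=1,\qquad \int dz\,\chi\,u=0.\tag{3.2}$$

To construct it, start from any such $\chi_0$ obeying only the first condition. If $u=0$ almost everywhere, take $\chi=\chi_0$. Otherwise there is a smooth $\chi_1$ supported inside $(z_0,1)$ with $\int\chi_1u=1$, and we take $\chi=\chi_0-\chi_1\int\chi_0u$.

Let $\omega'(v)$ be any odd weight with $\int dv\,\omega'T=1$, and put

$$\omega(z,v)=\chi(z)\,\omega_T(v)-\alpha_s\,\omega'(v)\int dz'dv'\,\chi(zz')\,\omega_T(v')\,k^{(1)}(z',v').\tag{3.3}$$

The $h$ terms in (3.1) are already of NLO, and they vanish by (3.2). For any FF,

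$$\int dz\,dv\;\omega\,(D\otimes k)=\int d\zeta\,D(\zeta)\int dz'dv\;\omega(\zeta z',v)\,k(z',v).$$

The inner integral vanishes for every $\zeta$. In LO this follows from $\int\omega_TT=0$, and in NLO the two terms of (3.3) cancel.

Only the $gq$ and $qg$ channels survive. With $N=\pi\alpha\alpha_s/(3M^2)$ we have, through NLO,

$$\boxed{\int dz\,dv\;\omega\,\frac{d\sigma}{dx_1dx_2\,dz\,dv}=N\,\big[G(x_1)\Phi(x_2)-\Phi(x_1)G(x_2)\big].}\tag{3.4}$$

Here $\Phi=\sum_i\gamma_iQ_i$, and Table 1 gives

$$\gamma_i\equiv\frac1N\int dz\,dv\;\omega\,S_{gq_i}=e_i^2+\frac{4\alpha_s}{3\alpha}\int dz\,\chi\,(D_g-D_i)+O(\alpha_s).$$

The weight contains no pdf or FF, and **the weighted cross section vanishes when $G=0$, whatever the quark pdfs and FFs may be.** Fragmentation now only rescales the signal. It need not cancel the signal: as $\chi_0$ is concentrated near $z=1$ with its height bounded, $\int\chi_0u$ and hence $\int\chi D$ tend to zero.

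### B. Isolated photons

Eq. (3.4) measures differences of $G/\Phi$. With smooth-cone isolation we can obtain $G$ itself.

We first list the flavour structures in NLO.

- The $gq_i$ channel is proportional to $e_i^2$, because the quark loop coupling one photon to two gluons vanishes by Furry's theorem.
- Unequal flavours give the two structures in the first line of (3.1).
- Equal flavours give $e_i^2$, except in $q_i\bar q_i\to q_j\bar q_j\gamma$. There the $e_ie_j$ term is odd under $q_j\leftrightarrow\bar q_j$ and drops out, while radiation from the final pair gives $\sum_je_j^2$.
- The remaining channel is $gg\to q\bar q\gamma$.

Writing the factor at $x_1$ first, eq. (2.11) becomes

$$\begin{aligned}
\frac1N\frac{d\sigma}{dx_1dx_2\,dz\,dv}={}&G\Sigma_2\,s_1+\Sigma_2G\,s_2+L_2\,s_3\\
&+\alpha_s\,[GG\,h_1+\Sigma_2\Sigma_0\,h_2+\Sigma_0\Sigma_2\,h_3+L_0\,h_4].
\end{aligned}\tag{3.5}$$

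Each $s_l$ is $\delta(1-z)$ times its Born shape, namely $C(v)$, $C(1-v)$ or $\frac43A(v)$, plus a correction $\alpha_ss_l^{(1)}$. The four $h_j$ are integrable functions, for the same reasons as $h$.

There is a polynomial $R(z,v)$ such that

$$\int dz\,dv\,(1-z)R\,h_j=\int dz\,dv\;\omega_1h_j,\qquad j=1,\dots,4.$$

To see this, regard the left side as a linear map from polynomials to $\mathbb R^4$, and let $\lambda$ be orthogonal to its range. The integrable function $(1-z)\sum_j\lambda_jh_j$ then has all its moments zero on a bounded region, so it vanishes almost everywhere. Thus $\lambda$ is also orthogonal to the right side, which must therefore lie in the range. At most four monomials are needed.

Now set

$$\omega=\omega_1-(1-z)R-\alpha_s\sum_{l=1}^3r_l\,\omega_l,\qquad r_l=\int dz\,dv\,[\omega_1-(1-z)R]\,s_l^{(1)}.\tag{3.6}$$

The second term cancels the four new structures and vanishes on the Born terms. The third cancels the corrections to the three Born structures, and affects the $h_j$ only beyond NLO. Hence, through NLO,

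$$\boxed{\int dz\,dv\;\omega\,\frac{d\sigma}{dx_1dx_2\,dz\,dv}=\frac{\pi\alpha\alpha_s}{3M^2}\,G(x_1)\,\Sigma_2(x_2).}\tag{3.7}$$

The dependence on $x_1$ gives the shape of $G$ with no other nonperturbative input. The factorization of the left side in $x_1$ and $x_2$ is itself a testable prediction. The normalization comes from $F_2^\gamma$, whose NLO expression contains only $\Sigma_2$ and the gluon.

To convert to the $\overline{\rm MS}$ scheme we invert (2.10) at $\mu=\kappa$:

$$\begin{aligned}
g^\gamma(x,\kappa^2)=G(x)-\frac{\alpha_s}{2\pi}\int_x^1\frac{dy}{y}\bigg\{&C_F\Big[2\,\frac{1+(1-y)^2}{y}\ln\frac{1-y}{y}+y\Big]\Sigma_0\Big(\frac xy\Big)\\
&+4C_A\frac{(1-y+y^2)^2}{y}\Big[\Big(\frac{\ln(1-y)}{1-y}\Big)_+-\frac{\ln y}{1-y}\Big]G\Big(\frac xy\Big)\bigg\}.
\end{aligned}\tag{3.8}$$

The singlet $\Sigma_0$ is needed only in LO, and it too can be measured. Events in which photon 1 is direct have

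$$\frac{d\sigma}{dx_2\,dv}=\frac{2\pi\alpha^2}{x_2W^2}\,\Sigma_4(x_2)\,C(v)\tag{3.9}$$

in LO. Since $e_i^2$ is either $\frac19$ or $\frac49$, we have $\Sigma_0=(45\,\Sigma_2-81\,\Sigma_4)/4$ identically.

### C. Finite cones and higher orders

The closed forms above require $\Lambda_{QCD}\ll\kappa\ll x_iM$, which is restrictive. For isolated photons, the determination of $g^\gamma$ needs neither small cones nor truncation at NLO.

Fix $W$, a range $x_0<x_1,x_2<1$, and cones that do not overlap the acceptance in this range. Because $x_i\le\xi_i$ in every event, only pdfs with $\xi>x_0$ contribute. In this subsection $\Sigma_n$ and $L_n$ are formed from $\overline{\rm MS}$ pdfs.

At any order, the partonic cross sections are invariant under permutations of flavours of equal charge. After averaging over quarks and antiquarks, the cross section for flavours $i,j$ depends only on $e_i$, $e_j$ and whether $i=j$. The quark pdfs therefore enter only through the up-type and down-type sums of $Q_i$ and of $Q_i(\xi_1)Q_i(\xi_2)$. The complete list of unknowns is thus

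$$\Sigma_2,\quad\Sigma_4,\quad g^\gamma,\quad L_2,\quad L_0.\tag{3.10}$$

We match these to five observables.

1. The structure function $F_2^\gamma/x$, whose lowest order is $\Sigma_2$.
2. The $x_2$ distribution of events with $\sum_{k_T<\tau k^+}k^+\le\varepsilon W(\tau/t_1)^2$ for all $0<\tau\le t_1$, at fixed $0<\varepsilon<1$. This is the criterion of ref. [14] applied to incoming photon 1. It admits soft gluons, so it is infrared safe, but it rejects any collinear remnant. Photon 1 is therefore direct, and the lowest order follows from (3.9).
3. The $(x_1,x_2)$ distribution weighted by $\omega_1$, whose lowest order is $Ng^\gamma(x_1)\Sigma_2(x_2)$.
4. The same distribution weighted by $\omega_3$, whose lowest order is $NL_2$.
5. The $(x_1,x_2)$ distribution of events in which the hadrons outside the cones have squared mass above $(1-z_0)M^2/2$. Its lowest order is a tree-level combination of the seven structures in (3.5). The coefficient of $L_0$ is strictly positive, being the rate for $q_i\bar q_i\to q_j\bar q_j\gamma$ with radiation from the final pair.

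In lowest order, each observable contains its own unknown in (3.10) with a nonzero coefficient, and otherwise only earlier unknowns. For the third we choose any $x_2$ with $\Sigma_2(x_2)\ne0$. The system is triangular and has a unique solution.

Suppose now that the unknowns have been found through relative order $\alpha_s^{n-1}$. Every correction to the five lowest-order relations carries at least one extra power of $\alpha_s$, so all of them are known through relative order $\alpha_s^n$. We subtract them from the observables and solve the same triangular system. This gives the unknowns through relative order $\alpha_s^n$.

By induction, **these five observables determine $g^\gamma(x)$ for $x_0<x<1$ to every order of perturbation theory**, given the partonic cross sections to that order. The statement concerns the perturbative series and does not assert its convergence. The step $n=1$ needs only the NLO ingredients of ref. [5], and leaves no error of order $\alpha_s\delta$.

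### D. Event rates

The statistical cost of the weighting can be estimated in LO. For $c_0=0.8$, eq. (2.5) gives $|\omega_1|<1.8$, and $\int C\,dv=\ln9+0.4\simeq2.6$. Suppose a bin holds $n$ isolated photons, of which a fraction $f$ come from a gluon in photon 1. Their summed weight has mean $fn/2.6$ and standard deviation below $1.8\sqrt n$. The relative error is therefore below $4.7/(f\sqrt n)$.

For an illustrative $f=1/3$, a 10% measurement needs about $2\times10^4$ events in the bin. OPAL selected 137 candidates in all, so LEP2 data are insufficient. Its measured cross section of 0.32 pb [6] corresponds to $3\times10^5$ events per ab$^{-1}$ before our cuts. This suggests that an $e^+e^-$ collider delivering several ab$^{-1}$ would have enough events.

## IV. Conclusions

Earlier NLO studies showed that $\gamma\gamma\to\gamma X$ is sensitive to $g^\gamma$. We have shown that, once the momentum near the beams is also recorded, the events can be weighted so that only terms proportional to the gluon remain in NLO. This holds for arbitrary quark pdfs and FFs. For isolated photons the data, together with $F_2^\gamma$, determine $g^\gamma(x)$ at each $x$ and at any order, with no assumed functional form.

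Our results are analytic, and we give no numerical NLO predictions. The corrections to the weights in (3.3) and (3.6) are integrals of known partonic cross sections, which we have not evaluated. An $e^+e^-$ experiment must reconstruct the incoming photon energies, by tagging or from the final state as in ref. [6]. Hadronization and multiple interactions lie outside leading-power factorization and are important at low transverse momentum [2]. A particle-level study is needed to establish the precision that can be reached in practice.
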